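\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\fr}{\mathrm{frac}}

\begin{document}

\title{\bf Weighted empirical processes, martingale transformations, and the sharp two-sample Dvoretzky--Kiefer--Wolfowitz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the sample sizes for which the two-sample Kolmogorov--Smirnov statistic satisfies the Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant $2$. Wei and Dudley found $460$ pairs $m\le n$ for which the inequality fails, checked by computer all unequal sizes up to $200$, and conjectured that there are no further exceptions. We prove this conjecture by treating all remaining pairs. The two-sided inequality conjectured by Greene and Wellner follows in a stronger form, as does the optimal constant $e$ valid for all sample sizes. The proof regards the two-sample process as an empirical process with centered weights and exponentiates its martingale transformation. A minimax choice of the exponent suffices unless the sample sizes are close, and in that case the overshoot at the boundary supplies the missing amount. For empirical processes with arbitrary real weights, we also obtain the inequality with the optimal exponent and an absolute constant.
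\\

{\bf Key words:} Dvoretzky--Kiefer--Wolfowitz inequality, Kolmogorov--Smirnov statistic, martingale transformation, sampling without replacement, weighted empirical processes.
\end{abstract}

\section{Introduction}
This work concerns the finite-sample validity of the usual tail formula for the two-sample Kolmogorov--Smirnov test. Let $F_m$ and $G_n$ be the empirical distribution functions of two independent samples, of sizes $m$ and $n$, from one continuous distribution. Put $N=m+n$, $D^+=\sup_x\{F_m(x)-G_n(x)\}$ and $D=\sup_x|F_m(x)-G_n(x)|$. The question is for which pairs $(m,n)$ one has
\begin{equation}\label{DKWM}
\PP\Big(\sqrt{\frac{mn}{N}}\,D\ge t\Big)\le 2e^{-2t^2}\quad\text{for all } t>0 .
\end{equation}
The right side is the leading term of the limiting Kolmogorov tail. Hence neither the factor $2$ nor the exponent can be improved uniformly over large samples.

For one sample, \cite{dkw} proved the corresponding bound with an unspecified factor, and \cite{massart} showed that the factor is $2$ for every sample size. \cite{reeve} gave a short proof of Massart's theorem by a reverse martingale and a minimax argument. The two-sample statistic is less regular, because its law depends on the arithmetic of $m$ and $n$ \citep{hodges}. For $m=n$ the law is given by the reflection formula of \cite{gk}. From it \cite{wd} showed that (\ref{DKWM}) holds for $m=n$ exactly when $n\ge458$. For $m<n\le200$ they found by computer that it fails only for $(1,2)$, $(1,3)$ and $(2,3)$, and they also verified it for $n=2m\le 600$. They conjectured that (\ref{DKWM}) holds for all $m\le n$ apart from these $457+3=460$ pairs. \cite{gw}, guided by the sampling inequality of \cite{serfling}, proposed the weaker exponent $2(1-1/N)t^2$ in one-sided and two-sided forms. They proved it for $m=n$ and conjectured it for $m\ne n$.

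We know of no proof of either conjecture. Reflection is unavailable for unequal sizes, and asymptotic expansions do not give an inequality for every $m$, $n$ and $t$. The difficulty is most visible at $n=m+1$. A proof must establish (\ref{DKWM}) for $(300,301)$ although it is false for both $(300,300)$ and $(301,301)$.

Here we prove the Wei--Dudley conjecture. The new result is the one-sided bound $e^{-2t^2}$ for all $m<n$ with $n>200$, in the range $e^{-2t^2}\le1/2$ of Massart's one-sided theorem. Its proof uses no computer search. Together with the cases settled by \cite{wd}, it gives the complete list of exceptions to (\ref{DKWM}). It also gives the two-sided Greene--Wellner inequality, with $1-1/N$ improved to $N/(N+1)$.

The approach has a parallel in regression model checking. Following \cite{sxz}, \cite{tgz} attach centered weights to the indicators of one-dimensional residuals; see \cite{hlx} for later work on such processes. They then apply the martingale transformation of \cite{khm}, and they emphasize that it cannot see certain shifts of the process. In their problem this costs power. In ours the same feature is an advantage. The two-sample process is a weighted process with two-valued weights, and a shift that the transformation cannot see has a likelihood ratio depending only on the current value of the process. These likelihood ratios form a family of supermartingales rich enough to reach the sharp constant. They can be described through an exact finite-sample analogue of the transformation in \cite{tgz}.

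The transformation also applies to arbitrary real weights. For these, the exponential inequality of \cite{mz} has a smaller exponent than the limiting one. We prove the bound $Ce^{-2t^2}$ with an absolute constant $C$.

Section 2 introduces the processes and states the main results. Section 3 constructs the supermartingales, and Section 4 chooses their parameter. Section 5 analyzes the resulting tail bound, and Section 6 discusses what remains open. All proofs are in the Supplementary Material that follows Section 6.

\section{Weighted empirical processes}
Let $e_1,\dots,e_N$ be real random variables and $g_1,\dots,g_N$ fixed weights, not all equal, with average $\bar g$. Define
\begin{equation}\label{U}
U_N(x)=\frac1{\sqrt N}\sum_{l=1}^N(g_l-\bar g)I(e_l\le x),\qquad \hat\rho^2=\frac1N\sum_{l=1}^N(g_l-\bar g)^2 .
\end{equation}
Centering the weights removes the unknown distribution function from the process, so that only the ranks matter.

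\begin{prop}\label{ranks}
Suppose that $e_1,\dots,e_N$ are exchangeable. There is a uniformly distributed permutation $\pi$ such that every value of $\sqrt N U_N$ is one of the sums $\sum_{l\le k}(g_{\pi(l)}-\bar g)$, $0\le k\le N$. In the absence of ties, all these sums occur.
\end{prop}

\subsection{Two-valued weights}
Take $g_l=1$ for the $m$ observations of the first sample and $g_l=0$ for the $n$ observations of the second. Throughout we write
$$p=\frac mN,\qquad q=\frac nN,\qquad \delta=q-p,\qquad \nu=\frac{mn}{N}=mq=np .$$
Then $U_N/\hat\rho=\sqrt\nu\,(F_m-G_n)$. A threshold $d$ for $D^+$ or $D$ corresponds to the standardized threshold $t=\sqrt\nu\,d$. We use two conditions.

(A1) $1\le m<n$ and $n\ge201$.

(A2) $t=\sqrt\nu\, d>0$ satisfies $t^2\ge\frac12\log2$.

Condition (A1) covers all pairs left open by \cite{wd}. If (A2) fails, the right side of (\ref{DKWM}) exceeds one.

\begin{theorem}\label{one}
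Under Conditions (A1) and (A2), $\PP(\sqrt\nu\,D^+\ge t)\le e^{-2t^2}$.
\end{theorem}

We quote the following results of \cite{wd}. They are not used in the proof of Theorem \ref{one}.

(W1) For $m=n$, inequality (\ref{DKWM}) holds if and only if $n\ge458$. It holds for every $m=n$ when the factor $2$ is replaced by $e$.

(W2) For $1\le m<n\le200$, inequality (\ref{DKWM}) holds if and only if $n\ge4$. This is their computer verification.

\begin{theorem}\label{two}
Let $1\le m\le n$. Inequality (\ref{DKWM}) holds if and only if $(m,n)$ is not one of the $460$ pairs
$$(1,2),\quad(1,3),\quad(2,3),\quad (k,k)\ \text{ with } 1\le k\le457 .$$
\end{theorem}

A small change in either the exponent or the factor removes all exceptions.

\begin{corollary}\label{cor}
For all $m,n\ge1$ and $t>0$,
$$\PP(\sqrt\nu\,D\ge t)\le2\exp\Big(-\frac{2N}{N+1}\,t^2\Big)\qquad\text{and}\qquad \PP(\sqrt\nu\,D\ge t)\le e\cdot e^{-2t^2}.$$
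The factor $e$ is the smallest possible.
\end{corollary}

Since $N/(N+1)>1-1/N$, the first bound contains the two-sided conjecture of \cite{gw}.

\begin{remark}
By Proposition \ref{ranks}, these upper bounds remain true with ties, and whenever the pooled observations are exchangeable. For example, draw $m$ values without replacement from a population of $N$ real numbers with distribution function $F$. Then $F_m-F=q(F_m-G_n)$, where $G_n$ describes the values not drawn. If $m$ and $N-m$ do not form an exceptional pair, Theorem \ref{two} gives
$$\PP\Big(\sup_x|F_m(x)-F(x)|\ge\epsilon\Big)\le2\exp\Big(-\frac{2m\epsilon^2}{1-m/N}\Big).$$
This is Massart's inequality with the usual finite population correction.
\end{remark}

\subsection{General weights}
For arbitrary weights the exponent stays the same.

\begin{theorem}\label{weights}
There is an absolute constant $C$ such that the following hold for all $N$ and $t>0$.\\
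{\rm (i)} If $e_1,\dots,e_N$ are independent with distribution function $F$, and $c_1,\dots,c_N$ are real numbers with $\sum c_l^2=1$, then
$$\PP\Big(\sup_x\Big|\sum_{l=1}^Nc_l\{I(e_l\le x)-F(x)\}\Big|\ge t\Big)\le Ce^{-2t^2}.$$
{\rm (ii)} If $e_1,\dots,e_N$ are exchangeable, then $\PP(\sup_x|U_N(x)|\ge t\hat\rho)\le Ce^{-2t^2}$.
\end{theorem}

No condition on the signs or the relative sizes of the weights is needed.

\section{Martingale transformation}
When the only shift to be removed is the distribution function itself, the martingale transformation on the uniform scale is
$$Tf(x)=f(x)-\int_0^x\frac{f(1)-f(z)}{1-z}\,dz .$$
It subtracts from each increment its share of the total still to come. It annihilates $f(x)=cx$, and so it ignores where a bridge is pinned. We now describe its exact counterpart for two samples.

Let $(i,j)$ count the members of the two samples among the $i+j$ smallest pooled observations. These points form a uniformly distributed lattice path from $(0,0)$ to $(m,n)$, and $D^+$ is the maximum of $i/m-j/n$ along it. We follow the path backwards from $(m,n)$. It is then a Markov chain that moves from $(i,j)$ to $(i-1,j)$ with probability $i/(i+j)$, and to $(i,j-1)$ otherwise. The transformed process has the martingale differences
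$$\Delta W=I(\text{the step lowers } i)-\frac{i}{i+j}.$$

Fix $0<d<1$ and $\alpha\ge d$, and put $b=md$ and $a=n\alpha$. We move the point at which the path is pinned from $(0,0)$ to $(b,-a)$. For real $x,y\ge0$ let $C(x,y)=\Gamma(x+y+1)/\{\Gamma(x+1)\Gamma(y+1)\}$. The likelihood ratio for this shift, extended to real $a$ and $b$, is
\begin{equation}\label{H}
H_\alpha(i,j)=\frac{C(i-b,\,j+a)}{C(i,j)}\quad\text{for } i\ge b,\qquad H_\alpha(i,j)=0\quad\text{for } i<b .
\end{equation}
When $i\ge b+1$ and $j\ge1$, one step multiplies $H_\alpha$ by
$$1-\frac{i+j}{i+j+a-b}\Big(\frac bi+\frac aj\Big)\Delta W .$$
Thus $H_\alpha$ is a stochastic exponential of the transformed process, except at the edges, where it loses mass.

The event $D^+\ge d$ occurs when the chain enters $\mathcal B=\{(i,j):i/m-j/n\ge d\}$. The boundary of $\mathcal B$ is the segment $(m(u+d),nu)$, $0\le u\le1-d$. On it $H_\alpha$ equals
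\begin{equation}\label{h}
h_\alpha(u)=\frac{C(mu,\,n(u+\alpha))}{C(m(u+d),\,nu)} .
\end{equation}
For an integer $i$ with $md\le i\le m$, put $u_i=i/m-d$, $j_i=\lfloor nu_i\rfloor$ and $o_i=nu_i-j_i$. The chain enters $\mathcal B$ by lowering $j$. Its first point in $\mathcal B$ is therefore some $(i,j_i)$, and $o_i$ is the overshoot. Let $f_i$ be the probability that the first point is $(i,j_i)$, and define
\begin{equation}\label{Omega}
\gamma_i=\frac{o_i\,b}{j_i+1+(o_i+b)/2},\qquad \Omega=\sum_if_i\gamma_i\ge0 .
\end{equation}
Note that $\Omega$ does not depend on $\alpha$.

\begin{prop}\label{super}
If $m\le n$, $0<d<1$ and $\alpha\ge d$, then $H_\alpha$ is a supermartingale along the chain, and
$$\PP(D^+\ge d)+\Omega\le\frac{H_\alpha(m,n)}{\min_{0\le u\le1-d}h_\alpha(u)} .$$
\end{prop}

If $m=n$, $nd$ is an integer and $\alpha=d$, then $h_\alpha\equiv1$, and the bound is the exact reflection formula. So (\ref{H}) may be viewed as a substitute for reflection in a line of slope $n/m$.

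\section{The choice of the shift}
For $m<n$ the function $h_\alpha$ is not constant, and its minimum has to be located. We add a condition that sets aside two cases with elementary formulas.

(A3) $m\ge3$ and $d<1$.

\begin{prop}\label{quasi}
Assume Conditions (A1)--(A3). Then $h_d'\le0$ on $[0,\infty)$. Moreover, for each $\alpha\ge d$ there is $s_0\in[0,\infty)$ such that $u\mapsto e^{2s_0u}(\log h_\alpha)'(u)$ is nondecreasing on $[0,\infty)$.
\end{prop}

In particular, a stationary point of $h_\alpha$ is a global minimum. As in the one-sample argument of \cite{reeve}, this allows us to tune the parameter separately for each boundary point. We choose $\alpha$ so that $(b,-a)$, $(m(u+d),nu)$ and $(m,n)$ are collinear. That is, we put
$$\alpha(u)=\frac{ud}{1-d-u},\qquad R(u)=\frac{H_{\alpha(u)}(m,n)}{h_{\alpha(u)}(u)},\qquad u_0\le u<1-d,$$
where $u_0=(1-d)/2$, so that $\alpha(u_0)=d$.

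\begin{theorem}\label{minimax}
Under Conditions (A1)--(A3),
$$\PP(D^+\ge d)+\Omega\le\sup_{u_0\le u<1-d}R(u).$$
\end{theorem}

The right side is a supremum over the boundary, whereas a union bound would give a sum.

\section{Tail analysis}
We first compare $R(u)$ with $e^{-2t^2}$.

\begin{prop}\label{R}
Let $m\le n$, $0<d<1$ and $u_0\le u<1-d$.\\
{\rm (i)} We have $\log R(u)\le-2t^2-t^2d^2/3+pd/(1-d)$.\\
{\rm (ii)} If $d\le1/3$, then $\log R(u)\le-2t^2-\delta d/2+Bd^2$, where
\begin{equation}\label{B}
B=\frac1{2(1-d^2)}+\frac{q\delta}3+\frac{q^2+2qd}{8t^2}-\frac{t^2}3 .
\end{equation}
\end{prop}

Part (i) settles large thresholds. Part (ii) settles the rest unless both $\delta$ and $t$ are small. In that region the positive term of order $d^2$ cannot simply be dropped, since it is what makes (\ref{DKWM}) fail for $m=n$. When $m=n$ and $nd$ is an integer, there is no overshoot. When $m<n$, the overshoot $o_i$ varies with $i$, even if $n=m+1$. The next result measures this effect.

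\begin{prop}\label{over}
Assume Conditions (A1)--(A3), $\delta<0.1$ and $t\le1.33$. Then
$$\Omega\ge0.66\,d^2e^{-2t^2}\quad\text{if } t\le1,\qquad \Omega\ge0.30\,d^2e^{-2t^2}\quad\text{if } 1<t\le1.33 .$$
\end{prop}

Overshoot corrections are classical in approximations for boundary crossing \citep{sieg}. Here we need a nonasymptotic lower bound, and Proposition \ref{over} is large enough to absorb $Bd^2$ in all remaining cases.

\section{Discussion}
Theorem \ref{two} completes the classification of the sample sizes for which Massart's constant is valid for two samples. Only three of the exceptional pairs have unequal sizes. The proof explains this by two gains that are absent when $m=n$: the term $-\delta d/2$ and the overshoot $\Omega$. For $m<n\le200$ the classification rests on the published computation (W2), which we have not repeated.

Two questions remain. The one-sided conjecture of \cite{gw} follows from Theorem \ref{one} under (A1) and (A2), but we have not proved it for smaller samples or thresholds. Also, we have not determined the best constant in Theorem \ref{weights}. The weights $(1,-1)/\sqrt2$ show that it is at least $e$, and Corollary \ref{cor} shows that $e$ suffices for centered two-valued weights.

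\section*{Supplementary material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\subsection*{S1. Preliminaries}
Let $\psi=\Gamma'/\Gamma$. For $x>0$ put
$$L(x)=\log\frac{\sinh x}{x}=\sum_{k\ge1}\log\Big(1+\frac{x^2}{\pi^2k^2}\Big),\qquad M(x)=xL'(x)=x\coth x-1=\sum_{k\ge1}\frac{2x^2}{x^2+\pi^2k^2}.$$
Since $M''=2M/\sinh^2x$, the function $M$ is convex, with $M(0)=0$ and $0\le M'\le1$. The series show that $M(x)/x^2$ is strictly decreasing and that $L''\le1/3$. Also $L''=x^{-2}-\sinh^{-2}x$ and $\sinh^2x\ge x^2+x^4/3$. Hence
\begin{equation}\label{LM}
x-1\le M(x)\le\min(x,x^2/3),\qquad xM'(x)<2M(x),\qquad \frac1{3+x^2}\le L''(x)\le\frac13 .
\end{equation}

Let $\mu(x)=\log\Gamma(x+1)-(x+\frac12)\log x+x-\frac12\log(2\pi)$ be the remainder in Stirling's formula, so that $0<\mu(x)<1/(12x)$. From $\psi'(x+1)=\int_0^\infty se^{-xs}(e^s-1)^{-1}ds$ we obtain $\mu''(x)=\int_0^\infty e^{-xs}M(s/2)\,ds$. Therefore
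\begin{equation}\label{mu}
0<\mu''(x)\le\min\Big(\frac1{2x^2},\frac1{6x^3}\Big),\qquad x^2\mu''(x)\ \text{ is nonincreasing}.
\end{equation}
The last assertion follows from $x^2\mu''(x)=\int_0^\infty e^{-r}xM(r/(2x))\,dr$ and the convexity of $M$. With $\Ent(x,y)=(x+y)\log(x+y)-x\log x-y\log y$, we have for $x,y>0$
\begin{equation}\label{stir}
\log C(x,y)=\Ent(x,y)+\frac12\log\frac{x+y}{2\pi xy}+\mu(x+y)-\mu(x)-\mu(y).
\end{equation}

For $0<\zeta<\xi<1$ put $\tau=p\xi+q\zeta$ and $\phi(z)=z\log z+(1-z)\log(1-z)$. Define
\begin{align*}
\mathcal I(\zeta,\xi)&=\Ent(m,n)-\Ent(m\xi,n\zeta)-\Ent(m(1-\xi),n(1-\zeta))\\
&=N\{p\phi(\xi)+q\phi(\zeta)-\phi(\tau)\}.
\end{align*}
The integral form of a second divided difference gives
\begin{equation}\label{I}
\mathcal I(\zeta,\xi)=\frac{\nu(\xi-\zeta)^2}{2}\,E\frac1{Z(1-Z)} .
\end{equation}
Here $Z=\omega_1\zeta+\omega_2\tau+\omega_3\xi$, with $(\omega_1,\omega_2,\omega_3)$ uniform on the simplex. Thus $Z$ is triangular on $[\zeta,\xi]$ with mode $\tau$. Its mean is $(\zeta+\tau+\xi)/3$ and its variance is $(1-pq)(\xi-\zeta)^2/18$.

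Finally, Conditions (A1)--(A3) imply
\begin{equation}\label{sizes}
t^2\ge0.3465,\qquad t\ge0.5887,\qquad \nu\ge2.95,\qquad md\ge\nu d=t\sqrt\nu>1,\qquad nd=t\sqrt{n/p}\ge11.8 .
\end{equation}

\subsection*{S2. Proofs of Propositions \ref{ranks} and \ref{super}}
\begin{proof}[Proof of Proposition \ref{ranks}]
Order the $e_l$, breaking ties by independent uniform variables. By exchangeability the resulting permutation is uniform. The value $\sqrt NU_N(x)$ is the partial sum with $k=\#\{l:e_l\le x\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{super}]
Once $i<b$, the function $H_\alpha$ stays zero. For $i\ge b$, its conditional mean after one step is
$$\frac{C(i-b-1,j+a)I(i-b\ge1)+C(i-b,j+a-1)I(j\ge1)}{C(i,j)} .$$
We have $C(x-1,y)=C(x,y)x/(x+y)$ for $x\ge1$, and the same identity in $y$. So the conditional mean is at most $H_\alpha(i,j)$. Optional stopping gives
\begin{equation}\label{stop}
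\sum_if_iH_\alpha(i,j_i)\le H_\alpha(m,n).
\end{equation}
For $i\ge b$ and real $y\ge0$,
$$-\frac{\partial}{\partial y}\log H_\alpha(i,y)=\{\psi(i+y+1)-\psi(y+1)\}-\{\psi(i-b+y+a+1)-\psi(y+a+1)\}.$$
The second bracket is nonincreasing in $a$, because $\psi$ is concave. As $a\ge b$ and $\psi'(x)\ge1/x$, the right side is at least
$$\psi(y+b+1)-\psi(y+1)\ge\int_0^b\frac{ds}{y+1+s}.$$
Integrating over $j_i\le y\le j_i+o_i$ and applying Jensen's inequality gives $H_\alpha(i,j_i)\ge e^{\gamma_i}h_\alpha(u_i)\ge(1+\gamma_i)h_\alpha(u_i)$. Insert this in (\ref{stop}) and use $\sum_if_i=\PP(D^+\ge d)$.
\end{proof}

\subsection*{S3. Proofs of Proposition \ref{quasi} and Theorem \ref{minimax}}
\begin{proof}[Proof of Proposition \ref{quasi}]
We write $(\log h_\alpha)'$ as a Laplace transform and show that its kernel changes sign at most once. The conclusion is then an instance of the variation diminishing property \citep{karlin}.

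{\it Step 1: the kernel.} Put $\kappa_r(s)=(e^{2s/r}-1)^{-1}$. For $x,y\ge0$,
$$r\{\psi(rx+1)-\psi(ry+1)\}=2\int_0^\infty(e^{-2ys}-e^{-2xs})\kappa_r(s)\,ds .$$
Differentiating (\ref{h}) gives $(\log h_\alpha)'(u)=2\int_0^\infty e^{-2us}K_\alpha(s)\,ds$, where
$$K_\alpha=\kappa_N(e^{-2pds}-e^{-2q\alpha s})+\kappa_m(1-e^{-2ds})-\kappa_n(1-e^{-2\alpha s}).$$
Write $x=ds$. Using $\kappa_n-\kappa_m=\sinh(s/m-s/n)/\{2\sinh(s/m)\sinh(s/n)\}$, we find
\begin{equation}\label{Kd}
K_d=-2e^{-x}\kappa_N\sinh(\delta x)\,(e^{\Lambda}-1),
\end{equation}
where
$$\Lambda(s)=\frac sN+L(x)-L(\delta x)-\Big\{L\Big(\frac sm\Big)-L\Big(\frac sm-\frac sn\Big)\Big\}-\Big\{L\Big(\frac sn\Big)-L\Big(\frac sN\Big)\Big\}.$$
Further, for $y\ge d$,
\begin{equation}\label{Ky}
\frac{\partial K_y}{\partial y}=2sq\kappa_Ne^{-2qys}(1-e^{-\Phi_y}),\qquad \Phi_y(s)=2pys+\frac sn-\frac sN+L\Big(\frac sn\Big)-L\Big(\frac sN\Big)>0 .
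\end{equation}

{\it Step 2: $\Lambda$ is positive.} The expression for $s\Lambda'(s)$ is that for $\Lambda$ with $L$ replaced by $M$. Since $M(s/n)-M(s/N)\le s/n-s/N\le s/N$ and $s/m\le x$, we get
\begin{equation}\label{Lam}
s\Lambda'\ge M(x)-M(\delta x)-\frac{xM'(x)}{nd}.
\end{equation}
By convexity, $M(x)-M(\delta x)\ge(1-\delta)M(x)=2pM(x)$. By (\ref{LM}) and $npd=\nu d>1$, the last term in (\ref{Lam}) is smaller than $2pM(x)$. Hence $\Lambda'>0$. As $\Lambda(0)=0$, we have $\Lambda>0$ and $K_d<0$ on $(0,\infty)$. This proves $h_d'\le0$.

{\it Step 3: the function $\Psi(s)=s^{-2}e^{\delta x}\sinh(\delta x)(e^\Lambda-1)$ is nondecreasing.} We have
\begin{equation}\label{Psi}
s(\log\Psi)'=\delta x+M(\delta x)+\frac{s\Lambda'}{1-e^{-\Lambda}}-1 .
\end{equation}
If $x\ge1.1/q$, then (\ref{Lam}), (\ref{LM}) and $nd\ge11$ show that this is at least
$$\delta x+M(x)-\frac x{11}-1\ge\Big(2q-\frac1{11}\Big)x-2\ge0.2-\frac{0.1}q\ge0 .$$
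Suppose now that $x<1.1/q$. Since $M(z)-L(z)=\int_0^zrL''(r)\,dr$, the bounds (\ref{LM}) give
$$s\Lambda'-\Lambda=\Big(\int_{\delta x}^x-\int_{s/m-s/n}^{s/m}-\int_{s/N}^{s/n}\Big)rL''(r)\,dr\ge\frac{2pqx^2}{3+x^2}-\frac{s^2}{3mn}.$$
As $pqmn=\nu^2$, this is nonnegative if $6\nu t^2\ge3+x^2$. For $m=3$ we have $q>0.98$, so $3+x^2<4.3$, while $6\nu t^2>6$. For $m\ge4$ we have $\nu>3.92$, so $6\nu t^2>8>3+2.2^2$. Thus $s\Lambda'\ge\Lambda\ge1-e^{-\Lambda}$, and (\ref{Psi}) is again nonnegative.

{\it Step 4: one sign change.} We have $\Phi_y'\ge2pd>2/n$ and $\Phi_y''\le1/(3n^2)$. Hence $e^{-\Phi_y}$ is convex. Since $\Phi_y(0)=0$, the ratio $(1-e^{-\Phi_y})/s$ decreases to zero. By (\ref{Kd}) and (\ref{Ky}),
$$\frac{K_\alpha(s)}{|K_d(s)|}=-1+\frac{q}{\Psi(s)}\int_d^\alpha e^{-2q(y-d)s}\,\frac{1-e^{-\Phi_y(s)}}{s}\,dy .$$
This is nonincreasing in $s$ and tends to $-1$. So there is a finite $s_0\ge0$ with $(s_0-s)K_\alpha(s)\ge0$ for all $s>0$. Consequently $\int_0^\infty e^{2u(s_0-s)}K_\alpha(s)\,ds$ is nondecreasing in $u$.
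\end{proof}

\begin{proof}[Proof of Theorem \ref{minimax}]
Let $\chi(u)$ be $(\log h_\alpha)'(u)$ evaluated at $\alpha=\alpha(u)$. It is continuous on $[u_0,1-d)$, and $\chi(u_0)\le0$ by Proposition \ref{quasi}. If $\chi(u)=0$ for some $u$, then $u$ minimizes $h_{\alpha(u)}$, and Proposition \ref{super} gives the bound $R(u)$.

Otherwise $\chi<0$ throughout. Then $h_{\alpha(u)}$ is nonincreasing on $[0,u]$ for every $u$. By (\ref{Ky}), $(\log h_\alpha)'\ge(\log h_d)'\ge-c$ on $[0,1]$, with a finite $c$ not depending on $\alpha$. Proposition \ref{super} now gives the bound $R(u)e^{c(1-d-u)}$. Let $u\uparrow1-d$.
\end{proof}

\subsection*{S4. Proof of Proposition \ref{R}}
Put $\alpha=\alpha(u)$, $\tau=u+pd$ and $v=2u+d-1\ge0$. By definition,
$$R(u)=\frac{C(m(1-d),n(1+\alpha))\;C(m(u+d),nu)}{C(mu,n(u+\alpha))\;C(m,n)} .$$
The vectors $(m(1-d),n(1+\alpha))$ and $(mu,n(u+\alpha))$ are proportional, in the ratio $(1-d):u$. Their difference is $(m(1-u-d),n(1-u))$. Since $\Ent$ is homogeneous of degree one, (\ref{stir}) gives
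\begin{equation}\label{logR}
\log R(u)=-\mathcal I(u,u+d)+\frac12\log\frac{\tau}{(u+d)(1-d)}+r_m-r_n+r_N ,
\end{equation}
where
\begin{gather*}
r_m=\int_u^{1-d}\!\!\int_0^dm^2\mu''(m(y+z))\,dy\,dz,\qquad r_n=\int_u^1\!\!\int_0^\alpha n^2\mu''(n(y+z))\,dy\,dz,\\
r_N=\int_\tau^1\!\!\int_0^{q\alpha-pd}N^2\mu''(N(y+z))\,dy\,dz .
\end{gather*}
We have $0\le q\alpha-pd\le\alpha$ and $\tau\ge u$, so (\ref{mu}) yields $r_N\le r_n$.

In (\ref{I}) use $1/\{z(1-z)\}\ge4+4(2z-1)^2$, together with $\mathrm{var}(Z)\ge d^2/24$ and $2EZ-1=v-\delta d/3$. This gives
\begin{equation}\label{Ilow}
\mathcal I(u,u+d)\ge2t^2+\frac{t^2d^2}3+2t^2\Big(v-\frac{\delta d}3\Big)^2 .
\end{equation}

(i) The bound $\mu''(x)\le1/(2x^2)$ gives $r_m\le\frac12\log\{(1-d)(u+d)/u\}$. The terms of (\ref{logR}) after the first therefore sum to at most $\frac12\log(\tau/u)\le pd/(2u)\le pd/(1-d)$.

(ii) The bound $\mu''(x)\le1/(6x^3)$, with $u\ge u_0$ and $d\le1/3$, gives
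$$r_m\le\frac1{12m}\Big(1+\frac1{u_0}-\frac1{1-d}-\frac1{u_0+d}\Big)=\frac{d(3-d)}{12m(1-d^2)}\le\frac d{4m}=\frac{qd^3}{4t^2}.$$
Next,
$$\frac{\tau}{(u+d)(1-d)}=1+\frac d{1-d}\Big(1-\frac{2q}{1+d+v}\Big).$$
The right side is concave in $v$. Bounding it by its tangent at $v=0$, and using $(1-d)(1+d)^2\ge1$, we get
$$\frac12\log\frac{\tau}{(u+d)(1-d)}\le\frac{d(d-\delta)}{2(1-d^2)}+qdv\le\frac{d^2}{2(1-d^2)}-\frac{\delta d}2+qdv .$$
Finally, $qdv-2t^2(v-\delta d/3)^2\le q\delta d^2/3+q^2d^2/(8t^2)$ for all $v$. Combining these bounds with (\ref{logR}) and (\ref{Ilow}) proves (ii). \qed

\subsection*{S5. Proof of Proposition \ref{over}}
Put $\eta=(n-m)/m$. The assumptions imply
\begin{equation}\label{near}
p>0.45,\qquad m\ge165,\qquad \sqrt\nu>9.51,\qquad d<0.14,\qquad 1/m\le\eta<2/9 .
\end{equation}
We keep in $\Omega$ only the indices in
$$\mathcal J=\Big\{i:\ \frac14+\frac d2+\frac1{2n}\le\frac im\le\frac34+\frac d2\Big\}.$$
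Their number $J$ is at least $m/2-3/2$. For $i\in\mathcal J$ write
$$j=j_i,\qquad k=i+j,\qquad \xi=\frac im,\qquad \zeta=\frac jn,\qquad d'=\xi-\zeta=d+\frac{o_i}n,\qquad z=\frac{\xi+\zeta}2 .$$
Then $d'<0.145$ and $1/4\le z\le3/4$. Also $\tau=k/N=z-\delta d'/2$ lies in $[0.971z,z]$. Put $w=1/\{4z(1-z)\}\in[1,4/3]$.

{\it Step 1: the sum of the overshoots.} Let $\fr$ denote the fractional part, so that $o_i=\fr(\eta i-nd)$. For $y\ge0$ we have $\fr(x+y)\le\fr(x)+y$. Averaging over $0\le y\le\eta$ and over $i\in\mathcal J$ shows that $J^{-1}\sum_{\mathcal J}o_i+\eta/2$ is at least the mean of $\fr$ on an interval of length $X=\eta J$. That mean is at least
$$\frac{\lfloor X\rfloor+\fr(X)^2}{2X}\ge\min\Big(\frac X2,\frac25\Big).$$
By (\ref{near}),
\begin{equation}\label{sumo}
\sum_{i\in\mathcal J}o_i\ge J\min\Big(\frac{J-1}{2m},\ \frac25-\frac19\Big)\ge0.49m\times0.242\ge0.118\,m .
\end{equation}

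{\it Step 2: the first entrance probabilities.} We use the cycle argument of \cite{dm}. Consider a finite real sequence with terms at most $1$ and sum $S>0$. At least $S$ of its cyclic shifts have their last partial sum larger than all earlier ones. To see this, extend the sequence periodically in both directions. The running maximum of the partial sums rises by $S$ in each period, and by at most $1$ at each strict record. Each strict record gives a shift of the required kind.

Given that the chain visits $(i,j+1)$, its first $N-k-1$ steps are in uniformly random order. Each changes the level $ni/m-j$ by $1$ or by $-n/m$, and their sum is $nd+o_i-1\in[nd-1,nd)$. So, with conditional probability at least $(nd-1)/(N-k)$, the chain has not yet entered $\mathcal B$. Counting the paths through both $(i,j+1)$ and $(i,j)$, we obtain
\begin{equation}\label{fi}
f_i\ge\frac{(nd-1)(n-j)}{(N-k)^2}\,P_i,\qquad P_i=\frac{C(i,j)\,C(m-i,n-j)}{C(m,n)} .
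\end{equation}

{\it Step 3: Stirling's formula.} Each of $i$, $m-i$, $j$, $n-j$ and $N$ is at least $29$. Hence the negative remainders from (\ref{stir}) sum to at least $-5/348$, and
$$P_i\ge0.98\,e^{-\mathcal I(\zeta,\xi)}\Big\{\frac{\tau(1-\tau)}{2\pi\nu\,\xi(1-\xi)\zeta(1-\zeta)}\Big\}^{1/2}.$$
Since $j+(o_i+b)/2\le nz$ and $nz>50$, we have $\gamma_i\ge0.98\,o_imd/(nz)$. By (\ref{sizes}), $nd-1\ge0.915\,nd$. With (\ref{fi}), these bounds give
\begin{equation}\label{fg}
f_i\gamma_i\ge0.98^2\times0.915\,\frac{o_i\,pqd^2}{\sqrt{2\pi\nu}}\,Ve^{-\mathcal I(\zeta,\xi)},\qquad V=\frac1z\Big\{\frac{\tau}{\xi\zeta}\cdot\frac{1-\zeta}{(1-\xi)(1-\tau)^3}\Big\}^{1/2}.
\end{equation}
Now $\xi\zeta\le z^2$, $\tau\ge0.971z$, and
$$\Big(\frac{1-\tau}{1-z}\Big)^3\le\exp\frac{3\delta d'}{2(1-z)}\le\exp\frac{d'}{1-z}\le\frac{1-\zeta}{1-\xi}.$$
Therefore $V\ge0.98\{z(1-z)\}^{-3/2}=7.84\,w^{3/2}$.

By convexity, the expectation in (\ref{I}) is at most the average of $1/y+1/(1-y)$ over $y\in\{\zeta,\tau,\xi\}$. As $d'/(2z)\le0.29$,
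$$\frac1\zeta+\frac1\xi+\frac1\tau\le\frac1z\Big(\frac2{1-0.29^2}+\frac1{0.971}\Big)\le\frac{3.225}z .$$
The same bound holds for $1-\zeta$, $1-\xi$, $1-\tau$ and $1-z$. So the expectation is at most $4.3w$. Also $\sqrt\nu\,d'\le t+\sqrt{p/n}\le t+0.05$. Hence $\mathcal I(\zeta,\xi)\le2.15\,w(t+0.05)^2$.

{\it Step 4: summation.} Define
$$Q(t)=\min_{1\le w\le4/3}w^{3/2}\exp\{2t^2-2.15\,w(t+0.05)^2\}.$$
Sum (\ref{fg}) over $\mathcal J$, using (\ref{sumo}) and $mpq/\sqrt\nu=p\sqrt\nu>0.45\times9.51$. We obtain
$$\Omega\ge\frac{0.98^2\times0.915\times7.84\times0.118\times0.45\times9.51}{\sqrt{2\pi}}\,d^2e^{-2t^2}Q(t)\ge1.38\,d^2e^{-2t^2}Q(t).$$
The function $Q$ is decreasing. The expression minimized is log-concave in $w$, so it suffices to evaluate it at $w=1$ and $w=4/3$. This gives $Q(1)\ge\min(0.69,0.48)$ and $Q(1.33)\ge\min(0.57,0.22)$, and the result follows. \qed

\subsection*{S6. Proofs of Theorems \ref{one} and \ref{two} and Corollary \ref{cor}}
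\begin{proof}[Proof of Theorem \ref{one}]
We may assume $d\le1$.

{\it Case 1: $m\le2$.} Here $q>0.99$. Let $Y_1\le\dots\le Y_m$ be the numbers of second-sample observations below the ordered first-sample observations. This vector is uniform on the nondecreasing sequences in $\{0,\dots,n\}$.

If $m=1$, or if $m=2$ and $d>1/2$, the event $D^+\ge d$ is the event $Y_m\le n(1-d)$. Its probability is at most $(1-qd)^m$. On $(0,1)$ we have $-\log(1-x)\ge x+x^2/2+x^3/3+x^4/4\ge25x^2/12$. So the probability is at most $\exp(-25qt^2/12)\le e^{-2t^2}$.

If $m=2$ and $d\le1/2$, then $D^+<d$ means $n-Y_2<nd$ and $n-Y_1<n(\frac12+d)$. The number of such pairs is at least
$$\sum_{0\le l<nd}\{n(\tfrac12+d)-l\}\ge\tfrac12n^2d(1+d),$$
out of $(n+1)(n+2)/2$. Thus $\PP(D^+\ge d)\le1-0.98\,d(1+d)$. Condition (A2) forces $d>0.41$. On $[0.41,0.5]$ the function $e^{-4d^2}$ is convex, so
$$e^{-2t^2}\ge e^{-4d^2}\ge(3-4d)/e\ge1.1-1.48d .$$
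It remains to note that $0.98d^2-0.5d+0.1>0$ for all $d$.

{\it Case 2: $m\ge3$ and $d\ge0.28$.} For $0.28\le d\le0.97$ we have $nd^3(1-d)\ge3$. Indeed, this holds at both endpoints, and the function is log-concave. Since $t^2=npd^2$, Proposition \ref{R}(i) gives $R(u)\le e^{-2t^2}$, and Theorem \ref{minimax} applies. For $0.97<d\le1$, the same two results at the threshold $0.97$ give
$$\PP(D^+\ge d)\le\PP(D^+\ge0.97)\le\exp(-2.17\nu+33p)\le e^{-2\nu}\le e^{-2t^2},$$
because $\nu\ge201p$.

{\it Case 3: $m\ge3$ and $d<0.28$.} Theorem \ref{minimax} and Proposition \ref{R}(ii) give
\begin{equation}\label{master}
\PP(D^+\ge d)\le e^{-2t^2}\exp(-\delta d/2+Bd^2)-\Omega .
\end{equation}
We are done if $2Bd\le\delta$, that is, if $2tB\le\delta\sqrt\nu$. We use $\delta\sqrt\nu\ge10\,\delta\sqrt{1-\delta}$, together with the following consequence of $t\ge0.5887$: for $A_1,A_2>0$,
\begin{equation}\label{cubic}
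t\Big(A_1+\frac{A_2}{t^2}-\frac{t^2}3\Big)\le\frac23A_1^{3/2}+\frac{A_2}{0.5887}.
\end{equation}

First, (\ref{B}) gives $B\le0.543+0.334+0.563-0.115=1.325$. So $2Bd<0.75$, which settles $\delta\ge0.75$.

Let $\delta<0.75$. Then $q<7/8$ and $B\le0.762+0.157/t^2-t^2/3$. This is negative if $t^2\ge2.5$. By (\ref{cubic}), $2tB\le1.43$, while $\delta\sqrt\nu\ge1.46$ for $0.16\le\delta<0.75$.

We may therefore assume $\delta<0.16$ and $t^2<2.5$. Then $q<0.58$, $\nu>84.4$ and $d<0.173$, so that
\begin{equation}\label{Bfinal}
B\le0.547+\frac{0.068}{t^2}-\frac{t^2}3 .
\end{equation}
This is negative if $t\ge1.33$. By (\ref{cubic}), $2tB\le0.78$, while $\delta\sqrt\nu\ge0.94$ for $0.1\le\delta<0.16$.

There remains the case $\delta<0.1$, $t<1.33$ and $B>0$. By (\ref{near}), $Bd^2=d\,tB/\sqrt\nu<0.006$. Thus (\ref{master}) yields
$$\PP(D^+\ge d)\le e^{-2t^2}(1+1.01Bd^2)-\Omega .$$
The right side of (\ref{Bfinal}) is decreasing in $t$. Hence $1.01B\le0.64$ always, and $1.01B\le0.29$ if $t>1$. Proposition \ref{over} now gives $\Omega\ge1.01Bd^2e^{-2t^2}$.
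\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Reversing the order of the pooled sample changes the sign of $i/m-j/n$ along the path. Hence $\PP(D\ge d)\le2\PP(D^+\ge d)$. Under (A1), inequality (\ref{DKWM}) follows from Theorem \ref{one} when (A2) holds, and is trivial otherwise. All other pairs are covered by (W1) and (W2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By symmetry let $m\le n$. Only the exceptional pairs need attention. For $m=n$, the second bound is in (W1). For the first, $nD^+$ is an integer, and the reflection principle gives, for $1\le k\le n$,
$$\PP(nD^+\ge k)=\prod_{l=1}^k\frac{n+1-l}{n+l}\le\prod_{l=1}^k\exp\Big(-\frac{2(2l-1)}{2n+1}\Big)=\exp\Big(-\frac{2k^2}{N+1}\Big).$$
Here we used $(1-x)/(1+x)\le e^{-2x}$.

For the other three pairs we list the paths. For $(1,2)$, $\PP(D\ge d)=2/3$ on $(1/2,1]$. For $(1,3)$, it equals $1/2$ on $(2/3,1]$. For $(2,3)$, it equals $3/5$ on $(1/2,2/3]$ and $1/5$ on $(2/3,1]$. At the right endpoints of these four intervals, the first bound exceeds $0.73$, $0.60$, $0.82$ and $0.27$, and the second exceeds $0.71$, $0.60$, $0.93$ and $0.24$. For smaller $d$ both bounds exceed one.

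Finally, for $m=n=1$ we have $\sqrt\nu\,D=1/\sqrt2$ surely, so the factor $e$ cannot be reduced.
\end{proof}

\subsection*{S7. Proof of Theorem \ref{weights}}
We combine the martingale transformation with the method of \cite{tal94,tal95}, in which a pointwise bound with an extra factor $1/t$ is summed over a grid. Below, $c_0>0$ and $C$ are absolute constants, and $C$ may change from line to line.

Let $V_1,\dots,V_N$ be independent and uniform on $(0,1)$, and put $S(x)=\sum_lc_l\{I(V_l\le x)-x\}$. By the quantile transformation, part (i) reduces to a bound for $\sup|S|$. If $\sum c_l=0$, the values of $S$ are the partial sums of the randomly permuted weights. So part (ii) follows from the same bound and Proposition \ref{ranks}. By the symmetries $c_l\mapsto-c_l$ and $V_l\mapsto1-V_l$, it suffices to bound $\PP(\sup_{x\le1/2}S(x)>t)$ for $t\ge2$.

{\it Reduction to a grid.} Let $J=\lceil t^2\rceil$ and $x_k=k/(2J)$ for $1\le k\le J$. Let $\sigma=\inf\{x:S(x)>t\}$. On $\{\sigma\le1/2\}$ let $x$ be the first grid point not smaller than $\sigma$, and put $r=(x-\sigma)/(1-\sigma)\le t^{-2}$. Then
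$$S(x)=(1-r)S(\sigma)+\sum_{l:V_l>\sigma}c_l\{I(V_l\le x)-r\}.$$
Given the past at $\sigma$, the remaining $V_l$ are independent and uniform on $(\sigma,1)$. So the last sum, which is the martingale part, has conditional mean zero and variance at most $t^{-2}$. By Cantelli's inequality it is at least $-1/t$ with conditional probability at least $1/2$. Since $S(\sigma)\ge t$, we obtain with $y=t-2/t$
\begin{equation}\label{grid}
\PP(\sigma\le1/2)\le2\sum_{k=1}^J\PP(S(x_k)\ge y).
\end{equation}

{\it Pointwise bounds.} Let $\ell_x(\lambda)=\log E\exp[\lambda\{I(V_1\le x)-x\}]$. The inequality of \cite{ks}, proved in \cite{bk}, is the first bound in
$$\ell_x(\lambda)\le\frac{(1-2x)\lambda^2}{4\log\{(1-x)/x\}}\le\frac{\lambda^2}8\Big\{1-\frac{(1-2x)^2}4\Big\},\qquad \lambda\in\mathbb R,$$
with the middle term read as $\lambda^2/8$ at $x=1/2$. The second bound follows from $\mathrm{artanh}\,\epsilon\ge\epsilon+\epsilon^3/3$ for $0\le\epsilon<1$. Moreover, there is $c_0$ such that $\ell_x(\lambda)\le(1-c_0)\lambda^2/8$ for all $x\in[0,1]$ and $|\lambda|\ge1$. For $|\lambda|\le16$ this follows by compactness, since $\ell_x''<1/4$ except at one point at most. For $|\lambda|>16$ it follows from $\ell_x(\lambda)\le|\lambda|$.

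Put $\theta=4t$, and let $E_\theta$ denote expectation under the law with density proportional to $e^{\theta S(x)}$. Then
\begin{equation}\label{tilt}
\PP(S(x)\ge y)=e^{8-4t^2}\,Ee^{\theta S(x)}\,A(x),\qquad A(x)=E_\theta\big[e^{-\theta(S(x)-y)}I(S(x)\ge y)\big]\le1 .
\end{equation}
Call a weight large if $\theta|c_l|>1$, and small otherwise. If the squares of the large weights sum to at least $1/2$, then (\ref{tilt}) is at most $Ce^{-(2+c_0)t^2}$. In that case (\ref{grid}) is at most $Ce^{-2t^2}$.

Suppose instead that the squares of the small weights sum to more than $1/2$. In any case (\ref{tilt}) is at most $Ce^{-2t^2}e^{-t^2(1-2x)^2/2}A(x)$. The grid points below $1/4$ thus contribute at most $CJe^{-t^2/8}e^{-2t^2}\le Ce^{-2t^2}$.

Let $1/4\le x\le1/2$. Under the tilted law the indicators are independent, and those with small weights have success probabilities bounded away from $0$ and $1$. Their weighted sum has variance bounded below, and its terms are bounded by $1/\theta$. By the Berry--Esseen theorem it falls in any interval of length $1/\theta$ with probability at most $C/\theta$. By independence the same holds for $S(x)$, and so $A(x)\le C/t$. Finally,
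$$\frac1t\sum_{k=1}^Je^{-t^2(1-k/J)^2/2}\le\frac1t\Big(1+\frac{CJ}t\Big)\le C .$$
Hence (\ref{grid}) is again at most $Ce^{-2t^2}$. \qed

\end{document}
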